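# Distinguishing Hidden Markov Chains with Little Memory

Claude

*Autonomous unpublished manuscript*

## Abstract

A monitor for two hidden Markov chains (HMCs) reads a single observation sequence and has to name the chain that produced it. The standard monitors store one number per hidden state. We study how many observations a monitor needs if it has only $S$ bits of memory. Suppose that the chains have $n$ states in total and that, whatever their current states, $N$ observations suffice for an unrestricted monitor. We show that $N\cdot 2^{\tilde O(n/S)}$ observations suffice once $S$ exceeds $\sqrt n$ by a polylogarithmic factor, and that $2^{\Omega(n/S)}$ observations can be necessary. Below $\sqrt n$ bits this trade-off breaks down: $2^{\Omega(N/n)}$ observations can be necessary. The upper bound rests on a compression theorem for arbitrary HMCs. Every test on $N$ observations can be imitated with $S$ bits, at the price of scaling its expected value by $2^{-\tilde O(n/S)}$. This price is optimal up to the logarithmic factors in the exponent.

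## 1 Introduction

A hidden Markov chain (HMC) is a finite Markov chain that emits an observation at each step but does not reveal its state. HMCs model speech, biological sequences, and partially observable systems under runtime verification. A basic task is to tell which of two given HMCs is producing the one sequence that is being observed. Kiefer and Sistla [15] showed that one can decide in polynomial time whether this is possible with arbitrarily small error, and they constructed *monitors* that perform the task.

Their monitors compute a likelihood ratio, and to do so they store one number for every hidden state. This is expensive. A system with $b$ bits of internal state has $n=2^b$ hidden states, so the monitor has exponentially more memory than the system it watches. Is that necessary? And how many more observations does a smaller monitor need?

Some loss is unavoidable. Consider a chain that writes random signs into $L$ registers, secretly follows only one register, and then announces which one. The chain needs $O(L)$ states, but an observer needs about $L$ bits to know the content of the announced register. Multiplying the contents of $K$ such blocks takes $O(KL)$ states and leaves a small observer with correlation $2^{-K}$. So an $S$-bit monitor can be made to wait for $2^{\Omega(n/S)}$ observations.

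One might expect much worse examples. A chain can reuse its states over $N\gg n$ steps, and a small monitor could conceivably lose a constant factor in every step. Our main result rules this out: *the exponent of the loss is governed by the number of states, and depends only polylogarithmically on the length of the computation.*

The resulting picture is as follows. Here $N$ observations suffice for an unrestricted monitor, $\Sigma$ is the alphabet, and $\tilde O$ hides factors polylogarithmic in $n$, $N$ and $|\Sigma|$.

| Memory $S$ in bits | Observations that always suffice | Observations that can be necessary |
|---|---|---|
| at least $\tilde O(n)$ | $O(N)$ | |
| from $\tilde O(\sqrt n)$ to $n$ | $N\cdot2^{\tilde O(n/S)}$ | $2^{\Omega(n/S)}$ |
| from $\tilde O(1)$ to $\sqrt n/36$ | $O(N\lvert\Sigma\rvert^N)$ | $2^{\Omega(N/n)}$ |

Note the jump at $\sqrt n$. For $N=n^3$, say, increasing the memory by a polylogarithmic factor reduces the worst-case number of observations from $2^{\Omega(n^2)}$ to $2^{\tilde O(\sqrt n)}$.

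The difficult entry is the upper bound in the middle row. Discarding part of the likelihood vector at each step causes losses that multiply over $N$ steps, so we proceed differently. We interpolate between unrestricted monitors and small ones by a logarithmic number of norms. Each norm is the value of a game in which remembering an observation is taxed, and the tax doubles from one norm to the next. If two consecutive norms were far apart, then information about the source would have to pass through a bottleneck of low dimension. There it could be followed with little memory and almost without tax, which yields a contradiction.

**Main Contributions.**

- We prove the lower bounds in the table, including the threshold at $\sqrt n$ bits (Section 3).
- We prove the upper bounds (Section 4). For $N$ polynomial in $n$ and $S$ above the threshold, the worst-case number $T$ of observations thus satisfies $S\log T=n$ up to polylogarithmic factors.
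- We prove a compression theorem for tests on arbitrary HMCs (Section 5). It needs no assumption on mixing or on the size of the transition probabilities.
- We derive matching bounds for runtime verification. In particular, the linear memory of likelihood monitors is necessary in general (Section 6).

The remaining proofs are in the appendix.

**Related Work.** Distinguishability [15] builds on the total variation distance of HMCs [7, 14]. Later work treats classification [2] and the speed of the sequential likelihood-ratio test [8]. Finite-state monitors for HMCs are learned and verified in [16]. The recent algorithms [5, 10] approximate total variation distances by compressing sets of likelihood vectors, and the covering step in Lemma 12 is related in spirit. To our knowledge, no general trade-off between memory and observations for HMCs was known.

Hypothesis testing with finite memory goes back to Hellman and Cover [12], who solved the case of independent observations; see the survey [4]. Raz [19] and Garg, Kothari and Raz [11] proved memory–sample lower bounds for specific learning and distinguishing problems. Bounded-storage cryptography [17, 9] constructs small-memory processes that fool observers with larger memory. Our compression theorem limits how well any finite-state process can do so.

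Our lower bounds combine known ideas: the index function [1], the streaming XOR lemma [3], and the stability of Markov chains under relative perturbations [12, 18]. Our norms are variants of the extremal norms of Rota and Strang [20]. That dimension limits how long a linear system can hide a signal is the idea behind the equivalence algorithms [21, 22] and behind Bochi's inequality [6]. The new point is that, quantitatively, a stretch which is hard for a small monitor uses up many dimensions at once.

## 2 Definitions

**Notation.** Vectors $y\in\mathbb R^n$ are rows, and $\mathbf 1$ is the all-ones column. For a matrix $V$, let $\|V\|$ be the largest $\ell_1$-norm of a row; this norm is submultiplicative. We write $|V|$ for the entrywise absolute value and compare matrices entrywise. We write $\log$ for $\log_2$.

**Hidden Markov Chains.** An HMC over an alphabet $\Sigma$, with $|\Sigma|\ge2$, is a family of nonnegative square matrices $(M_a)_{a\in\Sigma}$ whose sum is stochastic. In state $s$ it emits $a$ and moves to $t$ with probability $M_a(s,t)$. For a word $u=a_1\cdots a_k$ let $M_u=M_{a_1}\cdots M_{a_k}$. For $g:\Sigma^N\to[-1,1]$ let
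$$\mathbb E_s g=\sum_{w\in\Sigma^N}g(w)\,(M_w\mathbf 1)_s .$$
In [15] observations are attached to states. That is a special case, and the reverse translation multiplies the number of states by $O(|\Sigma|)$.

We regard a pair $H_1,H_2$ as one HMC on the disjoint union of their states, and $n$ is the total number of states. Throughout,
$$\Lambda=\log(nN|\Sigma|).$$

**Monitors.** A *monitor* is a finite probabilistic automaton. It has an initial distribution, a stochastic matrix $\Delta_a$ for each $a\in\Sigma$, and two absorbing states, the *verdicts* 1 and 2. It has *$S$ bits* if it has at most $2^S$ states. Counters and clocks count as memory, while the transition table does not. Steps that read no observation can be merged into the other steps without adding states, so we use them freely. A *test* is defined in the same way, but has three absorbing states with values $-1,0,1$.

**Separability.** A monitor *separates $H_1,H_2$ in $T$ steps* if, for $i=1,2$ and from every state of $H_i$, it has verdict $i$ after $T$ observations with probability at least $2/3$. The pair is *$N$-separable* if a monitor with unrestricted memory separates it in $N$ steps. Equivalently, some $g:\Sigma^N\to[-1,1]$ has $\mathbb E_sg\ge1/3$ on the states of $H_1$ and $\mathbb E_sg\le-1/3$ on those of $H_2$.

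By the ergodic theorem, two strongly connected HMCs with different stationary observation laws are $N$-separable for some $N$.

We also treat arbitrary HMCs with fixed initial distributions. Then $d_N$ is the total variation distance between the laws of the first $N$ observations. The *advantage* of a monitor is its probability of ever giving verdict 1 under $H_1$, minus that probability under $H_2$.

## 3 The Trade-off between Memory and Observations

The following two theorems make the table precise.

**Theorem 1.** *There is a constant $C$ such that every $N$-separable pair with $n$ states is separated in $T$ steps by an $S$-bit monitor, where*

- *(a) $T=CN$ if $S\ge Cn\Lambda$;*
- *(b) $T=N\cdot2^{Cn\Lambda^4/S}$ if $C\sqrt n\,\Lambda^2\le S\le n$;*
- *(c) $T=CN|\Sigma|^N$ if $S\ge C\Lambda$.*

**Theorem 2.** *Let $S\ge1$ and $N\ge50n$. In each of the following cases there is an $N$-separable pair, with at most $n$ states and seven letters, that no $S$-bit monitor separates in fewer than $T$ steps:*

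- *(a) $S\le n/368$ and $T=2^{\,n/(184S)-4}$;*
- *(b) $S\le\sqrt n/36$ and $T=2^{\,N/(100n)-3}$.*

We prove Theorem 2 in this section and Theorem 1 in the next.

### 3.1 The Hard Chains

Let $L=23S$. Fix an integer $K\ge1$ and $p\in(0,1]$, and put $\kappa=p/(10K)$. We define chains $H_\theta$ for $\theta=\pm1$. Each keeps a pointer $j\in\{0,\dots,L-1\}$, a sign $b$, and a counter $c\in\{0,\dots,K\}$.

A *block* is generated as follows.

1. Choose $j$ uniformly at random.
2. With probability $1-\frac1{4L}$, emit a fair sign, multiply $b$ by it if $j=0$, increase $j$ by one modulo $L$, and repeat this step. Otherwise emit "?".
3. While $j>0$, emit a tick and decrease $j$ by one.

The emitted word $u$ reveals the pointer. It therefore determines the factor $\chi(u)=\pm1$ by which $b$ has been multiplied.

A *round* starts with $b=1$ and $c=0$ and consists of blocks. After each block, $c$ is replaced by $\min(c+1,K)$ with probability $p$. Then, with probability $1-\kappa$, the chain emits $\#$ and starts another block. Otherwise it emits a final letter $f_{+1}$ or $f_{-1}$ and starts a new round. The final letter is $f_{\theta b}$ if $c=K$, and is uniformly random if $c<K$.

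**Lemma 3.** *The pair $H_{+1},H_{-1}$ has $8(K+1)L$ states and is $N$-separable for all $N\ge400KL/p$.*

Fix an $S$-bit monitor. For a random block $u$, put $U=\mathbb E[\Delta_u]$ and $V=\mathbb E[\chi(u)\Delta_u]$.

**Lemma 4.** *We have $|V|\le U$ and $\|V\|\le1/2$.*

A round has $k$ blocks with probability $\pi_k=\kappa(1-\kappa)^{k-1}$. In that case the counter reaches $K$ with probability $\sigma_k=\Pr[\mathrm{Bin}(k,p)\ge K]$, independently of the block words. Hence the transition matrix of the monitor over one round of $H_\theta$ is $R_\theta=\sum_k(W_k+\theta D_k)$, where
$$W_k=\pi_k(U\Delta_\#)^{k-1}U\,\frac{\Delta_{f_{+1}}+\Delta_{f_{-1}}}2,\qquad
D_k=\pi_k\sigma_k(V\Delta_\#)^{k-1}V\,\frac{\Delta_{f_{+1}}-\Delta_{f_{-1}}}2 .$$
By Lemma 4,
$$|D_k|\le\sigma_kW_k,\qquad\|D_k\|\le\pi_k\sigma_k2^{-k},\qquad D_k\mathbf 1=0. \tag{1}$$

### 3.2 Lower Bounds

For part (b) we need a perturbation bound that does not deteriorate with time.

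**Lemma 5.** *Let $R,R'$ be stochastic $k\times k$ matrices with a common absorbing state $v$, and let $\varrho^{-1}R\le R'\le\varrho R$. From any initial distribution, the probabilities of reaching $v$ under $R$ and $R'$ differ by a factor of at most $\varrho^{2k}$.*

*Proof of Theorem 2.* Suppose the monitor separates the chains in $T$ steps, and start both chains at the beginning of a round. Verdicts are absorbing, so after $T$ *rounds* the verdict is right with probability at least $2/3$.

(a) Take $p=1$ and $K=\lfloor n/(184S)\rfloor-1$. By Lemma 3 the pair has at most $n$ states and is $50n$-separable. We have $\sigma_k=0$ for $k<K$, so (1) gives $\|R_{+1}-R_{-1}\|\le2\cdot2^{-K}$. After $T$ rounds the probabilities of any verdict therefore differ by at most $T2^{-K}$. Thus $T\ge2^K/3$, which gives the claim.

(b) Take $K=S+5$. The pair has $184S(S+6)\le n$ states, so $KL\le n/8$ and we may take $p=400KL/N$. The pair is then $N$-separable. Put
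$$k_0=\frac1{2p}\ge\frac N{100n},\qquad R'_\theta=\sum_kW_k+\theta\sum_{k\le k_0}D_k .$$
For $k\le k_0$ we have $\sigma_k\le(kp)^K\le2^{-K}$. By (1), both matrices $R'_\theta$ are stochastic, the verdicts are absorbing for them, and they agree entrywise up to the factor $\varrho=(1+2^{-K})/(1-2^{-K})$. Also $\|R_\theta-R'_\theta\|\le2^{-k_0}$.

Suppose $T\le2^{k_0}/6$. Then replacing $R_\theta$ by $R'_\theta$ changes probabilities after $T$ rounds by at most $1/12$. So the probability of ever giving the verdict for $H_{+1}$ is at least $7/12$ under $R'_{+1}$ and at most $5/12$ under $R'_{-1}$. But $\ln\varrho\le3\cdot2^{-K}$, so Lemma 5 bounds the ratio of these probabilities by $\exp(6\cdot2^{S-K})=e^{3/16}<7/5$. Hence $T>2^{k_0}/6$. ∎

If the distinguishing evidence appears only once, then waiting does not help at all.

**Proposition 6.** *For all $S,K\ge1$ there are two HMCs with $O(SK)$ states and fixed initial distributions such that the observations almost surely determine the source, $d_{230SK}\ge1/2$, and every $S$-bit monitor has advantage at most $2^{-K}$.*

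*Proof.* Let $H_\theta$ emit exactly $K$ blocks separated by $\#$, then $f_{\theta b}$, and then $\#$ forever. The final letter and the blocks determine $\theta$. The expected time until the final letter is at most $5KL$, so $d_{10KL}\ge1/2$. By Lemma 4, the two distributions of the monitor's state after the final letter have total variation distance at most $2^{-K}$. The later input does not depend on $\theta$. ∎

## 4 Monitors

### 4.1 Compressed Tests

The monitors for Theorem 1(b) are built from the following result, which we prove in Section 5.

**Theorem 7 (Compression).** *There is a constant $C_1$ with the following property. Consider an HMC with $n$ states, and integers $N\ge1$ and $1\le m\le n$. There is $\Gamma$ with $1\le\Gamma\le2^{C_1n\Lambda^2/m}$ such that for every $g:\Sigma^N\to[-1,1]$ there is a test with at most $C_1m\Lambda^2$ bits whose value $X$ satisfies*
$$|\Gamma\cdot\mathbb E_sX-\mathbb E_sg|\le2^{-N-3}\qquad\text{for all states }s.$$
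*On every input, the test stops after at most $N+1$ observations in expectation.*

**Corollary 8.** *There is a constant $C$ such that, for any two HMCs with $n$ states and fixed initial distributions, and for $C\Lambda^2\le S\le n$, some $S$-bit monitor has advantage at least $(d_N-2^{-N-3})\,2^{-Cn\Lambda^4/S}$.*

*Proof.* Let $g(w)$ be the sign of the difference of the two probabilities of $w$. The two expectations of $g$ then differ by $2d_N$. Apply Theorem 7 with $m=\lfloor S/(4C_1\Lambda^2)\rfloor$, and give verdict 1 with probability $(1+X)/2$. ∎

By Proposition 6, the exponent in Corollary 8, and hence in Theorem 7, is optimal up to powers of $\Lambda$.

### 4.2 Monitors with Sublinear Memory

*Proof of Theorem 1(b).* Let $g$ witness $N$-separability. Apply Theorem 7 with $m=\lfloor S/(4C_1\Lambda^2)\rfloor$. The test has at most $S/4$ bits, and $\log\Gamma=O(n\Lambda^4/S)$. Its expected value is at least $1/(4\Gamma)$ from every state of $H_1$, and at most $-1/(4\Gamma)$ from every state of $H_2$.

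The monitor runs the test $I=\lceil64\Gamma^2\rceil$ times in succession and decides by the sign of the sum. The bounds on the expected value hold conditionally on all earlier runs, because they hold from every state. By Azuma's inequality, the error probability is at most $\exp(-I/(32\Gamma^2))<1/6$. By Markov's inequality, the monitor finishes within $6I(N+1)$ observations with probability at least $5/6$.

The sum and the number of completed runs take $O(n\Lambda^4/S)$ bits. This is at most $S/2$ if $S\ge C\sqrt n\,\Lambda^2$ and $C$ is large enough. ∎

This proof also explains the threshold. A test with $S$ bits has a bias of about $2^{-n/S}$, and a counter that detects such a bias needs about $n/S$ bits. The counter fits into memory when $S^2$ exceeds $n$. Theorem 2(b) shows that no other design avoids this obstacle.

### 4.3 Monitors for the Two Extremes

Parts (a) and (c) of Theorem 1 are elementary. With linear memory the monitor rounds vectors of expected values. With logarithmic memory it waits for one of $2n+1$ suitably weighted words. Details are in Appendix B.

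## 5 Compressing Tests

In this section we prove Theorem 7. Fix the HMC, $N$ and $m$, and put
$$Z=\max\{n,N,|\Sigma|,1000\},\qquad\tilde M_a=e^{-1/N}M_a .$$
Note that $\ln Z=O(\Lambda)$.

### 5.1 Probes and Norms

A *probe* $P$ is a deterministic automaton with three terminal states, of values $-1,0,1$, and no cycle through its other states. Its *size* $|P|$ is the number of nonterminal states. Its *operator* is
$$Y_P=\sum_u\mathrm{val}(u)\,\tilde M_u ,$$
where $u$ ranges over the words with which $P$ first reaches a terminal state, and $\mathrm{val}(u)$ is the value of that state. These words form a prefix-free set, so $\|yY_P\|_1\le\|y\|_1$.

The matrices $\pm I$ and $\tilde M_a$ are operators of probes of size at most 1. A product of $t$ operators of probes of size at most $k$ is the operator of a probe of size at most $2tk$: run the probes in turn and keep the product of their values.

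Put $\gamma_r=2^r/N$ and $k_r=Z^{40mr}$. Let $R$ be least with $\gamma_R\ge2\ln Z$, so that $R\le3\ln Z$. For a function $F:\mathbb R^n\to\mathbb R$ define
$$(\Phi_rF)(y)=e^{-\gamma_r}\max\Big\{\sum_{a\in\Sigma}F(y\tilde M_a),\ \max_{|P|\le k_r}F(yY_P)\Big\}.$$
The map $\Phi_r$ is monotone, subadditive and positively homogeneous. It takes seminorms to seminorms, and $\Phi_r\|\cdot\|_1\le e^{-\gamma_r}\|\cdot\|_1$.

Let $\eta=e^{-Z^3}$ and $\nu(y)=|y\mathbf 1|+\eta\|y\|_1$. Starting from $\nu$, iterate the map $F\mapsto\max(\nu,\Phi_rF)$. The iterates are norms, they increase, and they are bounded by $2\|\cdot\|_1$. Their limit is a norm $\|\cdot\|_{(r)}$ with
$$\|\cdot\|_{(r)}=\max\big(\nu,\Phi_r\|\cdot\|_{(r)}\big),\qquad\eta\|y\|_1\le\|y\|_{(r)}\le2\|y\|_1. \tag{2}$$

Intuitively, $\|y\|_{(r)}$ is the value of a one-player game. In each move the player either reads a letter and remembers it for good, or runs a probe of size at most $k_r$. Every move is taxed by the factor $e^{-\gamma_r}$. For $r=0$ the tax is harmless. For $r=R$ it is so high that guessing a letter is as good as remembering it.

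**Lemma 9.** *Let $\mathcal P$ be the set of probes of size at most $2Z^3k_R$. For all $y$,*
$$\sum_{w\in\Sigma^N}|yM_w\mathbf 1|\le e^2\|y\|_{(0)}\qquad\text{and}\qquad\|y\|_{(R)}\le\max_{P\in\mathcal P}yY_P\mathbf 1+\eta\|y\|_1 .$$

The main step is that slightly larger probes compensate for doubling the tax.

**Proposition 10.** *For $r<R$ and all $y$ we have $\|y\|_{(r)}\le Z^{172n/m}\|y\|_{(r+1)}$.*

*Proof of Theorem 7.* Let $\Gamma=e^2Z^{172nR/m}$, so that $\log\Gamma=O(n\Lambda^2/m)$. Let $b_g$ be the column vector $(\mathbb E_sg)_s$. By Lemma 9 and Proposition 10,
$$yb_g\le\Gamma\Big(\max_{P\in\mathcal P}yY_P\mathbf 1+\eta\|y\|_1\Big)\qquad\text{for all }y .$$
The right-hand side is the support function of the compact convex set
$$\Gamma\big(\mathrm{conv}\{Y_P\mathbf 1:P\in\mathcal P\}+\eta[-1,1]^n\big),$$
so $b_g$ lies in this set. By Carathéodory's theorem there is a convex combination $b$ of at most $n+1$ vectors $Y_P\mathbf 1$ with
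$$\|\Gamma b-b_g\|_\infty\le\Gamma\eta\le e^{-Z}\le2^{-N-3}.$$

The test chooses one of these probes according to its coefficient and runs it. After each observation, it aborts with value 0 with probability $1-e^{-1/N}$ instead of following the probe. Its vector of expected values is exactly $b$. It reads at most $1/(1-e^{-1/N})\le N+1$ observations in expectation. It has at most $2(n+1)Z^3k_R+3=2^{O(m\Lambda^2)}$ states. ∎

### 5.2 Comparing Consecutive Norms

It remains to prove Proposition 10. Fix $r<R$ and abbreviate
$$B=\|\cdot\|_{(r)},\qquad A=\|\cdot\|_{(r+1)},\qquad\Phi=\Phi_r,\qquad\gamma=\gamma_r .$$
Since $\gamma_{r+1}=2\gamma<4\ln Z$, equation (2) gives
$$\Phi B\le B,\qquad\Phi A\le e^\gamma A,\qquad A(yY_P)\le Z^4A(y)\ \text{ for }|P|\le k_{r+1}. \tag{3}$$
Let $\tau=\lceil17\ln Z/\gamma\rceil$. Then
$$\tau\le Z^2\qquad\text{and}\qquad Z^{17}\le e^{\gamma\tau}\le Z^{19}. \tag{4}$$

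By John's theorem [13], every norm on $\mathbb R^n$ lies between some Euclidean norm and $\sqrt n$ times that norm. Apply this to $A$ and $B$, and diagonalize the two quadratic forms simultaneously. We obtain a basis $e_1,\dots,e_n$ and real numbers $\ell_1,\dots,\ell_n$, the *levels*, such that for $y=\sum_iy_ie_i$,
$$\Big(\sum_iy_i^2\Big)^{1/2}\le B(y)\le\sqrt n\Big(\sum_iy_i^2\Big)^{1/2},$$
$$\Big(\sum_ie^{-2\ell_i}y_i^2\Big)^{1/2}\le A(y)\le\sqrt n\Big(\sum_ie^{-2\ell_i}y_i^2\Big)^{1/2}. \tag{5}$$
From now on, coordinates refer to this basis.

Consider the disjoint intervals of radius $56\ln Z$ with centres $(2i+1)\cdot57\ln Z$, for $0\le i\le\lfloor n/(m+1)\rfloor$. One of them contains $\ell_i$ for at most $m$ indices $i$. Call it the *band*, and let $h$ be its centre. Thus
$$57\ln Z\le h\le171\,(n/m)\ln Z .$$
Let $\mathcal H$ be the span of the $e_i$ with $\ell_i>h$. By (5),
$$A(x)\le\sqrt n\,e^{-h}B(x)\qquad\text{for }x\in\mathcal H. \tag{6}$$

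We will show that $\mathcal H=\{0\}$. The next lemma says that a nonzero $\mathcal H$ must leak to the lower levels within $\tau$ moves. The reason is that $\nu$ is tiny on $\mathcal H$, so a vector that stayed in $\mathcal H$ could not have the value that $B$ assigns to it.

**Lemma 11.** *Suppose $\mathcal H\ne\{0\}$. There are $x\in\mathcal H$ with $B(x)=1$ and an index $j$ with $\ell_j\le h$ such that the seminorm $F(y)=|y_j|$ satisfies $(\Phi^\tau F)(x)\ge Z^{-11}$.*

By (3), value cannot descend through the levels quickly. So during these $\tau$ moves only the coordinates in the band matter, and a single probe can follow them.

**Lemma 12.** *Let $x\in\mathcal H$ with $B(x)=1$, let $\ell_j\le h$, and let $F(y)=|y_j|$. There is a probe $P$ with $|P|\le k_{r+1}$ and*
$$e^{-\gamma\tau}(xY_P)_j\ge(\Phi^\tau F)(x)-Z^{-12}.$$

*Proof of Proposition 10.* Suppose $\mathcal H\neq\{0\}$. The two lemmas and (4) give $x$, $j$ and $P$ with $(xY_P)_j\ge Z^{17}\cdot Z^{-11}/2$. By (5),
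$$A(xY_P)\ge e^{-\ell_j}(xY_P)_j\ge e^{-h}Z^6/2 .$$
But (3) and (6) give $A(xY_P)\le Z^4\sqrt n\,e^{-h}$, a contradiction.

So all levels are at most $h$. By (5), $B\le\sqrt n\,e^hA\le Z^{172n/m}A$. ∎

## 6 Application: Runtime Verification

In the setting of [15, Section 6], a single HMC is observed, and each of its bottom strongly connected components is classified as good or bad. A monitor should raise an alarm on the runs that end in a bad component. Its *gap* is the probability of an alarm given a bad run, minus that probability given a good run. The system is *monitorable* if gaps arbitrarily close to 1 can be achieved.

Conditioning on bad runs and on good runs yields two HMCs, each with no more states than the system [15]. A gap for the system is an advantage for this pair.

**Corollary 13.** *There is a constant $C$ such that the following hold.*

- *(a) Suppose a system with $n$ states has a monitor that achieves gap $\delta$ within $N$ observations. For $C\Lambda^2\le S\le n$, some $S$-bit monitor has gap at least $(\delta-2^{-N-3})\,2^{-Cn\Lambda^4/S}$.*
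- *(b) For all $S,K\ge1$ there is a monitorable system with $O(SK)$ states on which every $S$-bit monitor has gap at most $2^{-K}$.*

*Proof.* For (a), apply Corollary 8 to the conditioned chains. For (b), start in one of the two chains of Proposition 6 with probability $1/2$ each. Classify the final loop of one chain as bad and that of the other as good. ∎

Taking $K=2$ shows that some monitorable systems require $\Omega(n)$ bits of memory, however long the monitor may wait.

## 7 Conclusions

We have determined how the memory of a monitor for HMCs trades against the number of observations. Above roughly $\sqrt n$ bits, the worst-case overhead is exponential in $n/S$, up to polylogarithmic factors in the exponent. Below $\sqrt n$ bits, the number of observations can be exponential in $N/n$. The upper bound follows from a compression theorem that holds for all HMCs.

Three questions remain open. First, the exponents in Theorems 1(b) and 2(a) differ by a factor $\Lambda^4$, and the threshold is located only up to a factor $\Lambda^2$. Second, below the threshold the exponent lies between $\Omega(N/n)$ and $O(N\log|\Sigma|)$. Third, Theorem 7 shows that small tests exist but gives no efficient way of computing their transitions. An efficient construction would make the trade-off usable in practice.

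## References

[1] F. Ablayev. Lower bounds for one-way probabilistic communication complexity and their application to space complexity. *Theoret. Comput. Sci.* 157, 1996.

[2] S. Akshay, H. Bazille, E. Fabre, B. Genest. Classification among hidden Markov models. FSTTCS 2019.

[3] S. Assadi, Vishvajeet N. Graph streaming lower bounds for parameter estimation and property testing via a streaming XOR lemma. STOC 2021.

[4] T. Berg, O. Ordentlich, O. Shayevitz. Statistical inference with limited memory: a survey. arXiv:2312.15225.

[5] A. Bhattacharyya, G. Cormode, Y. Fu, K. S. Meel. Total variation distance estimation through domain reduction. arXiv:2609.18707.

[6] J. Bochi. Inequalities for numerical invariants of sets of matrices. *Linear Algebra Appl.* 368, 2003.

[7] T. Chen, S. Kiefer. On the total variation distance of labelled Markov chains. CSL-LICS 2014.

[8] O. Darwin, S. Kiefer. On the sequential probability ratio test in hidden Markov models. CONCUR 2022.

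[9] Y. Dodis, W. Quach, D. Wichs. Speak much, remember little: cryptography in the bounded storage model, revisited. EUROCRYPT 2023.

[10] Y. Fu. On deterministically computing total variation distance via zonotope compression. arXiv:2609.24235.

[11] S. Garg, P. K. Kothari, R. Raz. Time-space tradeoffs for distinguishing distributions and applications to security of Goldreich's PRG. RANDOM 2020.

[12] M. E. Hellman, T. M. Cover. Learning with finite memory. *Ann. Math. Statist.* 41, 1970.

[13] F. John. Extremum problems with inequalities as subsidiary conditions. In *Studies and Essays Presented to R. Courant*, 1948.

[14] S. Kiefer. On computing the total variation distance of hidden Markov models. ICALP 2018.

[15] S. Kiefer, A. P. Sistla. Distinguishing hidden Markov chains. LICS 2016. arXiv:1507.02314.

[16] L. van der Maas, S. Junges. Learning verified monitors for hidden Markov models. arXiv:2504.05963.

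[17] U. Maurer. Conditionally-perfect secrecy and a provably-secure randomized cipher. *J. Cryptology* 5, 1992.

[18] C. A. O'Cinneide. Entrywise perturbation theory and error analysis for Markov chains. *Numer. Math.* 65, 1993.

[19] R. Raz. Fast learning requires good memory: a time-space lower bound for parity learning. FOCS 2016.

[20] G.-C. Rota, G. Strang. A note on the joint spectral radius. *Indag. Math.* 22, 1960.

[21] M.-P. Schützenberger. On the definition of a family of automata. *Inform. Control* 4, 1961.

[22] W.-G. Tzeng. A polynomial-time algorithm for the equivalence of probabilistic automata. *SIAM J. Comput.* 21, 1992.

## Appendix A: Proofs of Section 3

*Proof of Lemma 3.* A state consists of $c$, $j$, $b$, and one bit that tells step 2 from step 3. The letter that follows a block is emitted when step 3 finds $j=0$. So each chain has $4(K+1)L$ states.

An unrestricted monitor waits until the current round ends and then observes one full round $u_1\#\cdots\#u_kf_z$. It guesses $\theta=z\,\chi(u_1)\cdots\chi(u_k)$.

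The counter needs $K/p$ blocks in expectation to reach $K$. So the round ends before this happens with probability at most $\kappa K/p=0.1$, and the guess is wrong with probability at most $0.05$.

From any state, the rest of the current block, together with the letter that follows it, has expected length at most $5L$. The monitor therefore needs at most $10L/\kappa=100KL/p$ observations in expectation. It needs more than $400KL/p$ with probability at most $1/4$. The total failure probability is at most $0.3$. ∎

*Proof of Lemma 4.* The first claim is immediate. For the second, a block consists of signs $z_1,\dots,z_t$, the letter "?", and $i$ ticks. The number $i$ is uniform in $\{0,\dots,L-1\}$ and independent of $t$ and the signs. We have $\chi(u)=\chi_i$, where $\chi_i$ is the product of the $z_l$ with $l\equiv t+1-i\pmod L$. The event $t<L$ has probability at most $1/4$.

Fix $t\ge L$. Then $\chi_0,\dots,\chi_{L-1}$ are independent fair signs. Start the monitor in a state $q$, and let $Q$ be its state after reading $z_1\cdots z_t$. By independence, the mutual informations, in nats, satisfy
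$$\sum_iI(\chi_i;Q)\le H(Q)\le S\ln2 .$$
Pinsker's inequality gives $\mathbb E\,|\mathbb E[\chi_i\mid Q]|\le\sqrt{2I(\chi_i;Q)}$. By the Cauchy–Schwarz inequality, the average of the left-hand side over $i$ is at most $\sqrt{2S\ln2/L}\le1/4$.

Now $\mathbb E\,|\mathbb E[\chi_i\mid Q]|$ is the $\ell_1$-norm of row $q$ of $\mathbb E[\chi_i\Delta_{z_1\cdots z_t}]$. For fixed $i$, the rest of the block multiplies this row by a stochastic matrix, which does not increase its norm. Hence $\|V\|\le1/4+1/4$. ∎

*Proof of Lemma 5.* Replace the rows one at a time. It suffices to show that replacing a row $q\ne v$ changes the reachability probabilities by a factor of at most $\varrho^2$.

Let $\alpha(s)$ be the probability of reaching $v$ from $s$ without visiting $q$. Let $\beta(s)$ be the probability of never visiting $q$ from $s$. In particular, $\alpha(q)=\beta(q)=0$. Neither function depends on row $q$. The probability $\rho(s)$ of reaching $v$ satisfies
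$$\rho(s)=\alpha(s)+(1-\beta(s))\,\rho(q),\qquad\rho(q)=\frac{\sum_sR(q,s)\alpha(s)}{\sum_sR(q,s)\beta(s)} .$$
If the denominator vanishes, it does so before and after the replacement, and $\rho(q)=0$ in both cases. Otherwise the numerator and the denominator each change by a factor of at most $\varrho$. ∎

## Appendix B: Proofs of Section 4

Let $g$ witness $N$-separability.

*Proof of Theorem 1(a).* For a word $u$ of length $t\le N$ put
$$b_u=\sum_{v\in\Sigma^{N-t}}g(uv)M_v\mathbf 1\in[-1,1]^n .$$
For $t<N$ we have $b_u=\sum_aM_ab_{ua}$. Cut $[-1,1]^n$ into cubes of side $1/(6N)$. For each $t$ and each cube that contains some $b_u$ with $|u|=t$, choose one such $u$ as a representative.

The states of a test are the representatives. From $u$, on reading $a$, the test moves to the representative of $ua$. At length $N$ it outputs a sign with mean $g(u)$.

Since $\sum_aM_a$ is stochastic, backward induction shows that the vector of expected outputs from a representative $u$ is within $(N-|u|)/(6N)$ of $b_u$ in every entry. So the test has expected value at least $1/6$ on $H_1$ and at most $-1/6$ on $H_2$. It has at most $(N+1)(12N+1)^n+3$ states. By Azuma's inequality, the majority of a constant number of runs separates the chains. ∎

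*Proof of Theorem 1(c).* Consider the average of the points $(M_w\mathbf 1,\ g(w)M_w\mathbf 1)\in\mathbb R^{2n}$ over $w\in\Sigma^N$. By Carathéodory's theorem it is a convex combination of at most $2n+1$ of these points.

In one *attempt*, the monitor draws one of the corresponding words $w$ according to its coefficient and compares $w$ with the next $N$ observations. If they match, it records a sign with mean $g(w)$. From every state $s$, a match has probability exactly $|\Sigma|^{-N}$, and given a match the recorded sign has mean $\mathbb E_sg$.

By Azuma's inequality, the majority of a constant number of recorded signs is right with probability at least $5/6$. By Markov's inequality, these signs are obtained within $O(N|\Sigma|^N)$ observations with probability at least $5/6$. The monitor stores the index of $w$, a position, and a constant number of further bits. ∎

## Appendix C: Proofs of Section 5

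*Proof of Lemma 9.* By (2) we have $\sum_a\|y\tilde M_a\|_{(0)}\le e^{1/N}\|y\|_{(0)}$. Hence
$$\sum_{w\in\Sigma^N}|yM_w\mathbf 1|\le e\sum_{w\in\Sigma^N}\|y\tilde M_w\|_{(0)}\le e^2\|y\|_{(0)} .$$

For the second claim, note that $e^{-\gamma_R}\le Z^{-2}$, that $|\Sigma|\le Z$, and that each $\tilde M_a$ is the operator of a probe of size 1. So (2) gives
$$\|y\|_{(R)}\le\max\Big\{\nu(y),\ Z^{-1}\max_{|P|\le k_R}\|yY_P\|_{(R)}\Big\}.$$
Apply this $Z^3$ times. Either $\|y\|_{(R)}\le2Z^{-Z^3}\|y\|_1\le\eta\|y\|_1$, or $\|y\|_{(R)}\le\nu(yY)$ for a product $Y$ of fewer than $Z^3$ operators of probes of size at most $k_R$. In the latter case $Y$ and $-Y$ are operators of probes in $\mathcal P$, and $\nu(yY)\le|yY\mathbf 1|+\eta\|y\|_1$. The maximum over $\mathcal P$ is nonnegative, so the claim holds in both cases. ∎

*Proof of Lemma 11.* Let $D(y)=\min_{x\in\mathcal H}B(y-x)$. This is a seminorm with $D\le B$ that vanishes on $\mathcal H$. Put $\varepsilon=Z^{-9}$. Towards a contradiction, suppose
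$$(\Phi^\tau D)(x)\le\varepsilon B(x)\qquad\text{for all }x\in\mathcal H. \tag{7}$$

Given $y$, let $x\in\mathcal H$ attain the minimum in $D(y)$. Then $B(y-x)=D(y)$ and $B(x)\le2B(y)$. The function $\Phi^\tau D$ is a seminorm, and it is bounded by $B$ because of (3). Therefore
$$(\Phi^\tau D)(y)\le(\Phi^\tau D)(x)+B(y-x)\le2\varepsilon B(y)+D(y).$$
By induction, $\Phi^{k\tau}D\le D+2k\varepsilon B$ for all $k\ge0$.

Next let $0\le t<\tau$. We have $\nu\le A$ and $\nu\le B$, so $\Phi^t\nu\le Z^{19}A$ and $\Phi^t\nu\le B$. With $x$ as before, (6) and $h\ge57\ln Z$ give
$$(\Phi^t\nu)(y)\le Z^{19}A(x)+B(y-x)\le\varepsilon B(y)+D(y).$$
Put $J=Z^3$. Combining the last two bounds, we obtain
$$\Phi^t\nu\le D+2J\varepsilon B\qquad\text{for all }t<J\tau .$$

By (2) we have $B\le\nu+\Phi B$, and hence
$$B\le\sum_{t<J\tau}\Phi^t\nu+\Phi^{J\tau}B .$$
By (2) and (4), the last term satisfies
$$\Phi^{J\tau}B\le2e^{-\gamma\tau J}\|\cdot\|_1\le2Z^{-17J}\eta^{-1}B\le B/2 .$$
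For a nonzero $x\in\mathcal H$ it follows that
$$B(x)\le\big(2J^2\tau\varepsilon+\tfrac12\big)B(x)\le\big(\tfrac2Z+\tfrac12\big)B(x),$$
which is impossible.

So (7) fails for some $x\in\mathcal H$, which we scale to $B(x)=1$. By (5) we have $D(y)\le\sqrt n\sum_{\ell_j\le h}|y_j|$. Since $\Phi^\tau$ is monotone and subadditive, one of the seminorms $F(y)=|y_j|$ with $\ell_j\le h$ satisfies
$$(\Phi^\tau F)(x)\ge\varepsilon n^{-3/2}\ge Z^{-11}. \qquad ∎$$

*Proof of Lemma 12.* For $0\le t\le\tau$ define
$$F_t=\Phi^tF,\qquad E_t=B+e^{h+\gamma t}A .$$
By (5) we have $F\le B$ and $F\le e^hA$. With (3) and (4) this gives
$$F_t\le B,\qquad F_t\le Z^{19}e^hA,\qquad\Phi E_t\le E_{t+1}. \tag{8}$$

*Covering.* Call a column vector $b$ *admissible at time $t$* if $|yb|\le F_t(y)$ for all $y$. For such $b$, (5) and (8) give
$$|e_ib|\le\sqrt n\,\min\{1,\ Z^{19}e^{h-\ell_i}\}.$$
Also, (5) gives
$$|y_i|\le\min\{1,\ e^{\ell_i-h}\}\,E_t(y)\qquad\text{for all }y .$$
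If $\ell_i$ lies outside the band, then $|\ell_i-h|>56\ln Z$. Whether $\ell_i$ is above or below the band, we get
$$|y_i|\,|e_ib|\le\sqrt n\,Z^{-37}E_t(y).$$

Partition the admissible vectors into classes by rounding the numbers $e_ib$ with $\ell_i$ in the band down to multiples of $Z^{-36}$. There are at most $m$ such indices, so there are at most $Z^{37m}$ classes. Two vectors $b,b'$ in the same class satisfy
$$|y(b-b')|\le\big(nZ^{-36}+2n^{3/2}Z^{-37}\big)E_t(y)\le\xi E_t(y),\qquad\text{where }\xi=Z^{-34}. \tag{9}$$

*Layers.* Let $c$ be the column vector with $yc=y_j$ for all $y$. We construct sets $\mathcal L_t$ of at most $Z^{37m}$ vectors that are admissible at time $t$, starting from $\mathcal L_0=\{c,-c\}$. The *candidates* for $\mathcal L_{t+1}$ are the vectors
$$e^{-\gamma}\sum_a\tilde M_ab_a\quad(b_a\in\mathcal L_t)\qquad\text{and}\qquad e^{-\gamma}Y_Pb\quad(b\in\mathcal L_t,\ |P|\le k_r).$$
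By the definition of $\Phi$, they are admissible at time $t+1$. Let $\mathcal L_{t+1}$ contain one candidate from each class that has one.

Put $G_t(y)=\max_{b\in\mathcal L_t}yb$. The maximum of $yb$ over all candidates is exactly $(\Phi G_t)(y)$, so (9) gives $\Phi G_t\le G_{t+1}+\xi E_{t+1}$. Since $G_0=F_0$, induction using (8) yields
$$F_t\le G_t+t\xi E_t .$$
By (4) and (6) we have $E_\tau(x)\le1+\sqrt n\,Z^{19}\le Z^{20}$. Hence some $b^*\in\mathcal L_\tau$ satisfies
$$xb^*\ge F_\tau(x)-Z^2\cdot Z^{-34}\cdot Z^{20}=F_\tau(x)-Z^{-12}.$$

*The probe.* The probe stores a layer $t$, a vector of $\mathcal L_t$, and a sign. It starts at $b^*$ with sign $+1$, and it proceeds according to how the current vector was formed.

- At a vector $e^{-\gamma}\sum_a\tilde M_ab_a$, it reads a letter $a$ and moves to $b_a$.
- At a vector $e^{-\gamma}Y_{P'}b$, it runs $P'$. If the value is 0, it stops with value 0. Otherwise it multiplies the stored sign by the value and moves to $b$.
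- At $\pm c\in\mathcal L_0$, it stops with $\pm$ the stored sign.

This defines a probe $P$ of size at most $2\tau Z^{37m}k_r\le k_{r+1}$. By induction over the layers, $b^*=e^{-\gamma\tau}Y_Pc$. Thus $e^{-\gamma\tau}(xY_P)_j=xb^*$, as required. ∎
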